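# Collinear bounds and all-order metric-source matching in celestial gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A soft theorem at fixed angles need not survive angular integration, because regions that shrink with the soft energy can leave contact terms. We show that no such terms occur at subleading order in Einstein tree amplitudes, for any number of soft gravitons and any helicities. Light-cone currents give a bound by the product of inverse soft energies, uniformly in all angles and energy ratios. The integrated remainder of the soft expansion then vanishes as a positive power of the energy. Consequently every ordered multiple Mellin residue of the smeared amplitude exists and obeys the Ward recursion. With standard shadows, each of the $m!$ completed responses equals the $m$th metric derivative of the primary-source transport of Xu and Chu. This extends their quadratic matching to all orders, including the cubic order that they left open. The hard packets may overlap coincidences of outgoing hard particles.

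## 1. Introduction

A subleading soft graviton, smeared with a shadow kernel, acts on an amplitude as a variation of the celestial metric [3–7]. Xu and Chu [1] asked whether repeated soft limits reproduce the higher variations. They fixed a transport of the external states and compared its derivatives with ordered scattering responses, completed by the variations of the shadow map and the helicity frame. At order $m$ the comparison reads

$$H^{\rm phys}_{1\dots m}=H^{\rm tr}_{1\dots m}+\mathcal B_{1\dots m},$$

with one defect $\mathcal B$ for each helicity assignment and each order of the limits.

Reference [1] finds that both opposite-helicity defects vanish at $m=2$. Its cubic comparison is conditional on the behavior at singular overlaps. The revised version [2] obtains the quadratic result with standard shadows and leaves three-soft scattering open. It also shows that matching fails already at $m=2$ for a finite-base extension of the modified shadow of Banerjee and Pasterski [8]. We therefore use standard shadows, and prove that $\mathcal B_{1\dots m}=0$ for every $m$.

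The difficulty lies in integrating over angles before the energies go to zero. Let $e$ be the softest energy and $z$ the separation of two other legs. A three-particle propagator behaves as $1/(|z|^2+e)$. The region $|z|^2\sim e$ has area $e$ and the amplitude has size $1/e$, so this region can contribute to the constant term. Reference [1] gives a model integral with a double pole in which it does.

In a tree amplitude the pole is simple, and this changes the outcome. If the amplitude times $e$ had the form

$$g(e)=a+\frac{b\,e}{|z|^2+e},$$

its fixed-angle subleading coefficient would be $g'(0)=b/|z|^2$. The soft theorem identifies that coefficient with one derivative of a bounded amplitude, which is $O(1/|z|)$. Hence $b=O(|z|)$, and the shrinking region is suppressed. We prove a precise version of this argument, and show that regions with two or more close pairs are suppressed by their measure.

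The fixed-angle recursion for consecutive limits is known, as is its relation to charge algebras [9–12]. Its interpretation as covariant differentiation on a space of vacua goes back to Refs. [13]. Narayanan studies how bulk double-soft limits constrain the boundary algebras [14]. Jørstad and Narayanan show that the derivatives in the subleading operator create no collinear delta functions in MHV amplitudes, and argue the same for general trees [15]. Their statement concerns the coefficient in the soft expansion. We also need to control its remainder.

The absence of collinear divergences in gravity was shown by Weinberg in the eikonal approximation [3] and by Akhoury, Saotome and Sterman in general [16]. Soft-collinear gravity makes it manifest through light-cone power counting [17]. We take that idea and apply it to Berends–Giele currents [18] in a frame adapted to each subtree. This gives inequalities that hold through all soft and collinear hierarchies at once.

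Section 2 fixes the conventions and states the results. Section 3 proves the uniform bound, and Section 4 integrates the soft expansion. Section 5 derives the ordered residues, which Section 6 compares with the metric transport. Appendix A records the shadow normalization.

## 2. Source conventions and scattering distributions

### 2.1 Hard packets and soft tests

We use signature $(-,+,+,+)$ and $d^2z=d\,{\rm Re}z\;d\,{\rm Im}z$. The momenta are

$$p_j=\omega_jq(z_j),\qquad q(z)=\big(1+z\bar z,\;z+\bar z,\;-i(z-\bar z),\;1-z\bar z\big),\tag{2.1}$$

with $\omega_j<0$ on incoming legs. Then $q(z_i)\cdot q(z_j)=-2|z_{ij}|^2$. The polarization $\varepsilon_j$ is $\frac12\partial q\otimes\partial q$ for helicity $J_j=+2$ and $\frac12\bar\partial q\otimes\bar\partial q$ for $J_j=-2$. We write $P_I=\sum_{j\in I}p_j$ and $\mathcal F_N=\mathcal M_N\,\delta^{(4)}(P)$, where $\mathcal M_N$ is the tree amplitude with couplings removed.

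A conserved real configuration of $n$ hard gravitons is *admissible* if:

1. it has at least four distinct directions;
2. legs that share a direction are all outgoing;
3. $P_I^2\neq0$ for $2\le|I|\le n-2$, unless $I$ or its complement consists of legs sharing one direction.

This is an open condition on the conservation surface. It includes the regular chambers of Refs. [1,2], in which no directions coincide. A *hard packet* $\Psi$ is a smooth test, compactly supported at nonzero energies, whose support meets $P=0$ only at admissible points. Hard Mellin factors are absorbed in $\Psi$.

We add outgoing soft legs $a=1,\dots,m$ with physical energies $e_a=\omega_a(1+|z_a|^2)$. A *soft profile* is a pair $f=(f^-,f^+)$ of smooth sections on the sphere, of weights $(2,0)$ and $(0,2)$. In particular $f^\mp=O(|z|^{-4})$ at infinity. The component $f^\mp$ multiplies helicity $\mp2$, and the two helicities are summed.

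Let $\chi$ be a smooth cutoff, equal to one near zero and supported in $e<e_0$. The bound $e_0$ is chosen small in terms of $m$ and the support of $\Psi$. The smeared Mellin amplitude and its ordered residue are

$$G_m(\Delta)=\Big\langle\mathcal F_{n+m},\;\Psi\prod_{a=1}^m e_a^{\Delta_a-1}\chi(e_a)f_a(z_a)\Big\rangle,\tag{2.2}$$

$$R_m(\Psi;f_1,\dots,f_m)=\operatorname*{Res}_{\Delta_m=0}\cdots\operatorname*{Res}_{\Delta_1=0}G_m .\tag{2.3}$$

The measures are $d\omega_i\,d^2z_i$ on hard legs and $de_a\,d^2z_a$ on soft legs. During each extraction the remaining weights have large real part, and they are continued afterwards. Leg 1 is extracted first; every other order is a relabeling. We set $R_0(\Psi)=\langle\mathcal F_n,\Psi\rangle$.

### 2.2 The fixed-angle theorem and the standard shadow

For a positive-helicity soft leg of momentum $s\,q(x)$, put $E_j=\omega_j\partial_{\omega_j}$ and

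$$S(x)=-\sum_j\omega_j\frac{\bar z_j-\bar x}{z_j-x},\qquad
D(x)=\sum_j\frac{(\bar z_j-\bar x)^2\bar\partial_j-(\bar z_j-\bar x)(E_j+J_j)}{z_j-x}.\tag{2.4}$$

Negative helicity follows by conjugating the angles and reversing $J_j$.

Our input is the tree-level soft theorem [3–5]. Where all directions are distinct and no other propagator vanishes,

$$\mathcal F_{N+1}=s^{-1}S(x)\mathcal F_N+D(x)\mathcal F_N+O(s)\tag{2.5}$$

as distributions. Since $D\,\delta^{(4)}(P)=S\,q(x)\cdot\partial_P\delta^{(4)}(P)$, this is equivalent to

$$s\,\mathcal M_{N+1}=S\mathcal M_N+s\,D\mathcal M_N+O(s^2)\qquad\text{on }P+sq(x)=0,\tag{2.6}$$

for any smooth extension of $\mathcal M_N$ away from $P=0$.

For a smooth complex vector field $Y=v\partial+\bar v\bar\partial$ on the sphere, define

$$\mathscr D_Y=\sum_j\Big[v\partial_j+\bar v\bar\partial_j+\tfrac12(J_j-E_j)\partial v-\tfrac12(J_j+E_j)\bar\partial\bar v\Big],\qquad
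\sigma Y=\frac1{2\pi}\big(\partial^3v,\;\bar\partial^3\bar v\big).\tag{2.7}$$

Smearing a soft leg with $\sigma Y$ inserts its standard shadow with the Beltrami sources $\bar\partial v$ and $\partial\bar v$. Every soft profile has the form $\sigma Y$. Moreover,

$$\sum_\pm\int d^2x\,(\sigma Y)^\pm(x)\,D_\pm(x)=\mathscr D_Y+\text{a Lorentz generator}.\tag{2.8}$$

These standard facts [6,7] are checked in Appendix A. The action of $Y$ on soft profiles is

$$\mathcal L_Yf^-=(v\partial+\bar v\bar\partial+2\partial v)f^-,\qquad
\mathcal L_Yf^+=(v\partial+\bar v\bar\partial+2\bar\partial\bar v)f^+ .\tag{2.9}$$

### 2.3 Matching result and domain

The following statements hold for all $n\ge4$, all $m$, all helicities and all hard packets. A superscript $\mathsf t$ denotes the transpose acting on tests.

**Theorem 1 (uniform bound).** On the support of the pairing (2.2), away from the measure-zero set of coincident directions,

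$$|\mathcal M_{n+m}|\le\frac{C}{e_1\cdots e_m}.\tag{2.10}$$

The constant is independent of the angles and of the soft energies. Thus $G_m$ converges absolutely for ${\rm Re}\,\Delta_a>1$.

**Theorem 2 (integrated soft limits).** Every ordered residue (2.3) exists and is independent of $\chi$. If $f_1=\sigma Y$, then

$$R_m(\Psi;f_1,\dots,f_m)=R_{m-1}(\mathscr D_Y^{\mathsf t}\Psi;f_2,\dots,f_m)-\sum_{b=2}^mR_{m-1}(\Psi;f_2,\dots,\mathcal L_Yf_b,\dots,f_m).\tag{2.11}$$

The supports of the profiles may overlap one another and the hard directions.

**Theorem 3 (matching).** For any smooth family of celestial metrics through the reference metric, the completed response (6.5) equals the $m$th derivative of the transported amplitude (6.1). This holds in each of the $m!$ orders.

| Role | Statement | Main step |
|---|---|---|
| Input | Soft theorem at separated angles | Eqs. (2.5), (2.6) |
| Bound | Theorem 1 | Norms adapted to each subtree, Section 3 |
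| Limit | Integrated remainder is $O(e^\kappa)$ | Simple pole at one close pair, Section 4 |
| Recursion | Theorem 2 | Mellin extraction, Section 5 |
| Comparison | Theorem 3 | Induction on set partitions, Section 6 |

## 3. Light-cone currents and uniform angular bounds

### 3.1 Light sets and the hard core

Fix a *base point*: an admissible hard configuration, $m$ arbitrary soft directions, and zero soft energies. The vector $\ell=\partial\bar\partial q=(1,0,0,-1)$ obeys $\ell\cdot q=-2$ and annihilates the polarizations. Rotate the configuration so that no direction is at $z=\infty$, and so that $\ell\cdot P_I\ne0$ for every hard set with $P_I^2\neq0$.

We work in a small neighborhood of this point. By compactness, finitely many such neighborhoods cover the support of (2.2) when $e_0$ is small. A partition of unity, independent of the soft energies, reduces all estimates to one of them.

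Write the spacetime metric as $\eta+h$ and choose the gauge $\ell^\mu h_{\mu\nu}=0$. Each Einstein vertex is a Lorentz-invariant contraction containing two momenta. Up to normalization, the propagator acts on a symmetric source $T$ by

$$\mathsf G(P)T=\frac{\Pi T\Pi-\frac12\Pi\,{\rm tr}(\Pi T)}{P^2},\qquad
\Pi=\eta-\frac{P\otimes\ell+\ell\otimes P}{\ell\cdot P}.\tag{3.1}$$

Its image is annihilated by $\ell$. For conserved $T$ it differs from the de Donder solution by a linearized diffeomorphism. The Bianchi identity makes the source conserved at each order. These rules therefore solve Einstein's equations and give the usual tree amplitudes [17,18].

Call a set of legs *light* if its hard members, if any, all have the same direction at the base point. Subsets of light sets are light. Because there are at least four hard directions, two light sets never cover all the legs. In a tree diagram, the light sets cut off by single edges are therefore nested or disjoint, and the maximal ones partition the legs. Summing the diagrams gives

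$$\mathcal M=\sum_{I_1\sqcup\dots\sqcup I_k}\mathcal H_{I_1\dots I_k}(P_{I_1},\dots,P_{I_k})\cdot\big(\mathcal J_{I_1}\otimes\dots\otimes\mathcal J_{I_k}\big),\tag{3.2}$$

where every $I_r$ is light.

The core $\mathcal H$ contains only propagators for which neither side is light. By admissibility and the choice of rotation, it is holomorphic and bounded in a complex neighborhood of the base point. With a fixed momentum routing, (3.2) also extends $\mathcal M$ away from conservation.

The currents are $\mathcal J_{\{j\}}=\varepsilon_j$ and

$$\mathcal J_I=\mathsf G(P_I)\sum_{I=I_1\sqcup\dots\sqcup I_k,\;k\ge2}V_{k+1}(\mathcal J_{I_1},\dots,\mathcal J_{I_k}),\tag{3.3}$$

where $V_{k+1}$ is the vertex with $k+1$ legs.

### 3.2 Denominators and adapted norms

For a light set with $|I|\geq2$, define

$$w_j=|\omega_j|,\quad W_I=\sum_{j\in I}w_j,\quad u_I=\frac1{W_I}\sum_{j\in I}w_jz_j,\quad \lambda_I^2=\frac1{W_I}\sum_{j\in I}w_j|z_j-u_I|^2 .$$

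Then $W_I^2\lambda_I^2=\sum_{i<j}w_iw_j|z_{ij}|^2$, and

$$|P_I^2|\ge2W_I^2\lambda_I^2,\qquad|\ell\cdot P_I|\ge W_I .\tag{3.4}$$

For an outgoing set this follows from $P_I^2=-4\sum_{i<j}\omega_i\omega_j|z_{ij}|^2$ and $\ell\cdot P_I=-2\sum_j\omega_j$.

Otherwise $I$ contains one incoming hard leg $i$ and soft legs of total weight $W'\le w_i/3$. Put

$$X=\sum_aw_a|z_{ai}|^2,\qquad X'=\sum_{a<b}w_aw_b|z_{ab}|^2\le W'X .$$

Then $P_I^2/4=w_iX-X'$ is at least half of $w_iX+X'=W_I^2\lambda_I^2$. Also $2(w_i-W')\ge W_I$. This proves (3.4).

For $u\in\mathbb C$ and $\lambda>0$, consider the basis

$$b_0=q(u)/\lambda,\qquad b_1=\partial q(u),\qquad b_2=\bar\partial q(u),\qquad b_3=\lambda\ell .\tag{3.5}$$

Its only nonzero products are $b_0\cdot b_3=-2$ and $b_1\cdot b_2=2$. Let $\|\cdot\|_{u,\lambda}$ be the sum of the moduli of the components of a tensor in this basis. Every Lorentz-invariant contraction is bounded in this norm, with a constant independent of $u$ and $\lambda$. Taylor expansion of $q$ about $u$ gives

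$$\|q(z)\|_{u,\lambda}=\frac{(\lambda+|z-u|)^2}{\lambda},\qquad
\|\partial q(z)\|_{u,\lambda}=1+\frac{|z-u|}\lambda,\qquad\|\ell\|_{u,\lambda}=\frac1\lambda .\tag{3.6}$$

The space $\ell^\perp$ is spanned by $b_1,b_2,b_3$ for every $(u,\lambda)$. A rank-two tensor annihilated by $\ell$ therefore obeys

$$\|\mathcal J\|_{u,\lambda}\le\Big(1+\frac{|u-u'|+\lambda'}{\lambda}\Big)^2\|\mathcal J\|_{u',\lambda'} .\tag{3.7}$$

Write $\|\cdot\|_I$ for the norm at $(u_I,\lambda_I)$. If $I'\subset I$, then $W_I\lambda_I^2\ge W_{I'}(\lambda_{I'}^2+|u_{I'}-u_I|^2)$. Hence

$$\|\mathcal J\|_I\le9\,\frac{W_I}{W_{I'}}\,\|\mathcal J\|_{I'} .\tag{3.8}$$

### 3.3 The current estimate

We allow complex perturbations of the kinematics, while keeping the norms of the real configuration.

**Lemma 1.** Move each $z_j$ and $\bar z_j$ independently by at most $\min_I\lambda_I$, and take complex energies with $|\omega_j|\le2w_j$. Suppose that every light set with $|I|\ge2$ still obeys

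$$|P_I^2|\ge W_I^2\lambda_I^2,\qquad|\ell\cdot P_I|\ge W_I/2 .\tag{3.9}$$

Then

$$\|\mathcal J_I\|_I\le C\prod_{j\in I}\frac{W_I}{w_j}.\tag{3.10}$$

*Proof.* Since $w_j|z_j-u_I|^2\le W_I\lambda_I^2$, Eq. (3.6) gives

$$\|p_j\|_I\le CW_I\lambda_I,\qquad\|\varepsilon_j\|_I\le CW_I/w_j .$$

The allowed perturbations change only the constants. A vertex in (3.3) thus has norm at most $CW_I^2\lambda_I^2$. Equations (3.6) and (3.9) give $\|\Pi\|_I\le C$, so the propagator has norm at most $C/(W_I^2\lambda_I^2)$. These two factors cancel.

For a subset $I'$ with at least two legs, the induction hypothesis and (3.8) give

$$\|\mathcal J_{I'}\|_I\le C\frac{W_I}{W_{I'}}\prod_{j\in I'}\frac{W_{I'}}{w_j}\le C\prod_{j\in I'}\frac{W_I}{w_j}.$$

A single leg obeys the same bound. Multiplying over the blocks in (3.3) proves (3.10). ∎

The quantities $u_I$, $\lambda_I$ and $W_I$ are bounded on the chart, and the hard weights are bounded below. Applying (3.7) with $(u,\lambda)=(0,1)$ and inserting the result in (3.2) gives

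$$|\mathcal M|\le C\prod_{a\ {\rm soft}}w_a^{-1}\tag{3.11}$$

under the hypotheses of Lemma 1. Real kinematics satisfy them by (3.4). This proves Theorem 1.

We also need the form of a two-leg current. Equations (3.1) and (3.3) give

$$\omega_i\omega_j\,\mathcal J_{\{i,j\}}=\frac{\mathcal N_{ij}}{z_{ij}\bar z_{ij}},\tag{3.12}$$

where $\mathcal N_{ij}$ is polynomial in $z_{ij},\bar z_{ij},z_j,\bar z_j,\omega_i,\omega_j$ and $(\omega_i+\omega_j)^{-1}$. For positive energies the left side is bounded as $z_{ij}\to0$ in every real direction. The terms of $\mathcal N_{ij}$ of degree zero and one in $(z_{ij},\bar z_{ij})$ therefore vanish identically. Consequently (3.12) remains bounded for complex energies and complex common translations, provided $\bar z_{ij}=z_{ij}^*$ and $\omega_i+\omega_j$ stays away from zero.

## 4. Angular integration of the soft expansion

Put $e=e_1$, $N=n+m-1$ and $\underline e=\min(1,e_2,\dots,e_m)$. In this section $A\lesssim B$ means $A\le C\underline e^{-K}B$, and $c$ denotes a sufficiently small number of the form $C^{-1}\underline e^{\,K}$. The exponent $K$ depends only on $N$ and may increase from line to line.

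### 4.1 Recoil at fixed separations

A *cluster* consists of all legs, hard or soft, with a given direction at the base point. On the chart, different clusters stay a fixed distance apart, and separations within a cluster are less than one. We describe each cluster by the position of one leg and the differences of positions from that leg.

Choose two clusters that contain hard legs. At the base point, translating such a cluster rigidly and varying one of its hard energies changes $P$ along $\partial q$, $\bar\partial q$ and $q$. The translation acts nontrivially because its hard energies have a common sign. These vectors span $q^\perp$, and two distinct null hyperplanes span $\mathbb R^4$.

We can therefore eliminate four of these six variables by momentum conservation. The solution is holomorphic in $e$ in a fixed disc and moves each variable by $O(|e|)$. Let $\vartheta$ denote the remaining hard and angular coordinates. Every separation within a cluster is a function of $\vartheta$ alone, so the recoil does not change it.

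At fixed $e_2,\dots,e_m$, the chart contributes

$$\frac1e\int d\vartheta\;b(e,\vartheta)\,g(e,\vartheta),\qquad g=e\,\mathcal M_{N+1}.\tag{4.1}$$

The factor $b$ contains the test and the recoil Jacobian. It is smooth up to $e=0$, with bounded derivatives.

Let $d_1\le d_2$ be the two smallest values of $|z_{ij}|$ over distinct unordered pairs lying within a cluster. Pairs containing leg 1 are included. If there are fewer than two pairs, the missing values are set to one.

### 4.2 Estimates on the whole chart

**Lemma 2.** For $d_1>0$, the function $g$ is holomorphic at $e=0$. For real $e\ge0$,

$$|g(e)|\lesssim1,\qquad|g(e)-g(0)|\lesssim\frac e{d_1^2+e},\qquad|g'(0)|\lesssim\frac1{d_1}.\tag{4.2}$$

*Proof.* The first bound is Theorem 1.

For the second, take complex $e$ with $0<|e|\le cd_1^2$. Use the norms of the real configuration at $e=0$, with leg 1 given the weight $w_1=|e|/(1+|z_1|^2)$. Every light set has $\lambda_I^2\gtrsim|e|d_1^2$. The recoil is $O(|e|)$, so it is smaller than every $\lambda_I$.

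We check (3.9). For $I=\{1,j\}$, the modulus of $P_I^2=-4\omega_1\omega_jz_{1j}\bar z_{1j}$ is within a factor close to one of its real value. Every other light set with $|I|\geq2$ contains two legs different from leg 1. For such a set, $P_I^2$ and $W_I^2\lambda_I^2$ differ by $O(|e|)$ from their values at $e=0$, whose moduli are $\gtrsim d_1^2$. In both cases $\ell\cdot P_I$ differs by $O(|e|)$ from a value of modulus $\gtrsim1$.

Thus (3.11) applies, and $|g|\lesssim1$ on the punctured disc. The singularity at zero is removable. Cauchy's estimate gives $|g(e)-g(0)|\lesssim e/d_1^2$ inside half the disc, and the first bound covers larger $e$.

For the third bound, remove leg 1. Perturb the remaining $z_j,\bar z_j$ by at most $cd_1$ and their energies by at most $c$. For a light set of angular diameter $r$, this changes $P_I^2$ by $O(cr^2)$, whereas $|P_I^2|\gtrsim r^2$ and $\lambda_I\gtrsim d_1$. Lemma 1 applies again. Cauchy's estimate then gives

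$$|\mathcal M_N|\lesssim1,\qquad|\nabla\mathcal M_N|\lesssim1/d_1$$

for the extension (3.2), with derivatives taken in energies and angles. By (2.6),

$$g'(0)=\frac{d}{de}\Big[(1+|z_1|^2)\,S\mathcal M_N\Big]_{e=0}+D\mathcal M_N ,$$

where the derivative is along the recoil curve. The function $S$ is bounded and has gradient $O(1/d_1)$. The coefficients of $D$ are bounded. This proves the third bound. ∎

The second estimate in (4.2) is marginal, since $(d_1^2+e)^{-1}$ integrates to a logarithm. The next lemma improves it when only one pair is close.

### 4.3 One close pair

Define the remainder

$$\mathcal R(e,\vartheta)=\frac{g(e)-g(0)-e\,g'(0)}e .$$

**Lemma 3.** There is an exponent $p\ge1$, depending only on $N$, such that

$$|\mathcal R|\lesssim d_2^{-p}\,\frac{e}{d_1(d_1^2+e)}\qquad\text{for }0<e\le cd_2^2 .\tag{4.3}$$

*Proof.* If there is a closest pair $\{i,j\}$ and it does not contain leg 1, put $L(e)=(p_1+p_i+p_j)^2$. Otherwise put $L=1$. We first show that $Lg$ is holomorphic on the disc $|e|\le cd_2^2$ and is bounded there by a power of $1/d_2$.

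By (3.12), a two-leg current without leg 1 is holomorphic and $\lesssim1$ on this disc. The same holds for $e\,\mathcal J_{\{1,k\}}$, and a diagram contains at most one current of this second kind.

Now let $I$ be light with $|I|\ge3$. Unless $I=\{1,i,j\}$ with $L=P_I^2$, the set $I\setminus\{1\}$ contains a pair other than the closest one. Then $|P_I^2|\gtrsim d_2^2$ at $e=0$ by (3.4), and this persists on the disc. The denominators $\ell\cdot P_I$ have modulus $\gtrsim1$, and the core is regular. The only remaining denominator is $L$, which occurs at most once in each diagram. Hence $|Lg|\lesssim d_2^{-p'}$ for some $p'$.

Consider the holomorphic function

$$Q(e)=L(e)\big[g(e)-g(0)-e\,g'(0)\big].$$

It has a double zero at $e=0$. By Lemma 2 it obeys $|Q|\lesssim d_2^{-p'}/d_1$ on the disc. The Schwarz lemma gives

$$|Q(e)|\lesssim d_2^{-p'-4}\,|e|^2/d_1 .$$

For real positive $e$, Eq. (3.4) gives $|L|\gtrsim d_1^2+ed_2^2\ge d_2^2(d_1^2+e)$. The last lower bound also holds when $L=1$. Dividing $Q$ by $eL$ proves (4.3) with $p=p'+6$. ∎

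### 4.4 The integrated remainder

Set $\kappa=1/(2p+2)\le1/4$ and first suppose $e\le c^2$. We divide the chart at $d_2=e^\kappa$.

Where $d_2\le e^\kappa$, two different pairs have separation at most $e^\kappa$. Their differences are linearly independent, even when the pairs share a leg. They can therefore be used as two complex integration variables. Lemma 2 bounds the contribution of this region to $\int|\mathcal R|$ by

$$\int_{|z|,|z'|\le e^\kappa}d^2z\,d^2z'\,\Big(\frac1{|z|^2+e}+\frac1{|z|}\Big)\lesssim e^{2\kappa}\big(1+|\log e|\big).$$

This region contains all multiple-collinear configurations and all their nested limits.

Where $d_2>e^\kappa$, we have $e\le cd_2^2$, so Lemma 3 applies. The contribution is bounded by

$$e^{-p\kappa}\int_{\mathbb C}d^2z\,\frac e{|z|(|z|^2+e)}=\pi^2e^{1/2-p\kappa}=\pi^2e^\kappa .$$

For $e>c^2$, Lemma 2 gives $|\mathcal R|\lesssim1/d_1$, and $1\lesssim e^\kappa$. In all cases,

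$$\int d\vartheta\,|\mathcal R(e,\vartheta)|\le C\,\underline e^{-K}e^\kappa .\tag{4.4}$$

Call a test $\Phi$ on the other $N$ legs a *plateau test* if it is smooth, has the support allowed in (2.2), and is independent of each $e_b$ near $e_b=0$. Put

$$\Phi_\Delta=\Phi\prod_{b\ge2}e_b^{\Delta_b-1}.$$

Let $\mathcal I(e)$ be the pairing of $\mathcal F_{N+1}$ with $f_1\Phi_\Delta$ at fixed $e$. Since $\underline e^{-K}\le\prod_be_b^{-K}$, the estimate (4.4) can be integrated over the other soft energies when ${\rm Re}\,\Delta_b>K$. Expanding $b$ in (4.1) gives

$$\mathcal I(e)=\frac{\mathcal I_{-1}}e+\mathcal I_0+O(e^\kappa),\tag{4.5}$$

locally uniformly in the weights. The coefficient $\mathcal I_0$ is the absolutely convergent integral of $b(0)g'(0)+b'(0)g(0)$, summed over charts.

### 4.5 The constant term

We now show that, for $f_1=\sigma Y$,

$$\mathcal I_0=\big\langle\mathcal F_N,\;\mathscr D_Y^{\mathsf t}\Phi_\Delta\big\rangle .\tag{4.6}$$

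By a partition of unity and a rotation, we may assume that the other $N$ directions lie in a bounded part of the plane. The direction $x$ of leg 1 ranges over the whole sphere.

Multiply the test by a smooth cutoff that removes a neighborhood of size $\tau$ of every coincidence, of $x=\infty$, and of each face $e_b=0$. For the resulting test, (2.5) gives

$$\mathcal I_0=\sum_\pm\int d^2x\;\big\langle\mathcal F_N,\;D_\pm(x)^{\mathsf t}\,[f_1^\pm(x)\,\Phi_\Delta\cdot{\rm cutoff}]\big\rangle .\tag{4.7}$$

Let $\tau\to0$. On the left, the integrand without derivatives of the cutoff is dominated by Lemma 2. On the right, $D_\pm(x)^{\mathsf t}$ is a first-order operator whose coefficients are $O(1+|x|)$. They have no singularity at $x=z_j$ beyond a bounded phase, because $\bar\partial_j[(\bar z_j-\bar x)^2/(z_j-x)]$ is bounded. Theorem 1 and $f_1=O(|x|^{-4})$ thus give dominated convergence on this side too.

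An angular derivative of the cutoff is $O(1/\tau)$ on a set of measure $O(\tau^2)$. On both sides it multiplies an undifferentiated amplitude, which Theorem 1 bounds, so its contribution vanishes. The terms from the energy cutoffs vanish for large ${\rm Re}\,\Delta_b$.

Equation (4.7) therefore holds without the cutoff. Equation (2.8) and the Lorentz invariance of $\mathcal F_N$ now give (4.6).

## 5. Ordered Mellin residues

Take the Mellin transform of (4.5) with the cutoff $\chi(e)$. It continues to ${\rm Re}\,\Delta_1>-\kappa$, with at most simple poles at $\Delta_1=1$ and $\Delta_1=0$. The residue at zero is (4.6).

On a remaining soft leg, $\mathscr D_Y$ consists of a smooth angular derivative, a smooth multiple of $e_b\partial_{e_b}$, and a smooth multiplication. It follows that

$$\mathscr D_Y^{\mathsf t}\Phi_\Delta=\Big(\Phi^{(0)}+\sum_{b\ge2}\Delta_b\Phi^{(b)}\Big)\prod_{b\ge2}e_b^{\Delta_b-1},\tag{5.1}$$

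where all the coefficients are plateau tests with no larger support. If $\Phi$ is a product over the hard packet and the soft legs, they are finite sums of such products.

The residue is thus a sum of smeared amplitudes with $m-1$ soft legs. By Theorem 1 it is holomorphic for ${\rm Re}\,\Delta_b>1$, and the argument can be repeated. Each step produces at most a simple pole at zero. The terms proportional to $\Delta_b$ in (5.1) therefore drop out when leg $b$ is extracted.

It remains to evaluate $\Phi^{(0)}$ near $e_b=0$. There, at $\Delta_b=0$, the energy measure is $d\omega_b/\omega_b$ and the transpose of $E_b$ gives zero. For $J_b=-2$,

$$\mathscr D_Y^{\mathsf t}f^-=-\partial(vf^-)-\bar\partial(\bar vf^-)+(-\partial v+\bar\partial\bar v)f^-=-\mathcal L_Yf^- .$$

The other helicity is conjugate. This proves (2.11). Induction shows that the residues depend only on the values of the tests near zero soft energy, and Theorem 2 follows. ∎

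The recursion also shows that $R_m$ is a continuous multilinear functional of its smooth arguments.

One may instead use shadow kernels at generic weight. The transposed standard shadow is a meromorphic family of smooth profiles, holomorphic at $\Delta_a=0$ [1, Section 5.2]. Since each pole above is simple, only its value at zero enters, and the residues are unchanged.

## 6. Matching to the metric transport

### 6.1 The transported amplitude

We use the transport selected in Ref. [1, Section 10.2]. Let $(\phi,\mu,\bar\mu)$ be smooth Weyl and Beltrami sources that depend smoothly on real parameters $t_a$ and vanish at $t=0$. Let $F$ be the normalized solution of $\bar\partial F=\mu\,\partial F$. It is a diffeomorphism of the sphere that depends smoothly on $t$ [19]. Define

$$r=\frac{\partial F}{\bar\partial\bar F},\qquad\nu=\frac{\exp\phi}{\sqrt{(1-\mu\bar\mu)\,\partial F\,\bar\partial\bar F}},$$

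$$A(t)=\Big\langle\prod_ir(z_i)^{J_i/2}\,\mathcal F_n\big(\nu(z_i)\omega_i,F(z_i)\big),\;\Psi\Big\rangle=:\langle\mathcal F_n,\Psi_t\rangle .\tag{6.1}$$

For small $t$, the transported test $\Psi_t$ is again a hard packet. The target of the comparison is $H^{\rm tr}_{1\dots m}=\partial_1\cdots\partial_mA$, where $\partial_a=\partial/\partial t_a$.

Let $Y_a=\partial_aF\circ F^{-1}$ be the velocity field, with components $(v_a,\bar v_a)$. Differentiating the Beltrami equation gives

$$\begin{aligned}
\partial_a\log\nu&=\partial_a\phi-\tfrac12(\partial v_a+\bar\partial\bar v_a)\circ F,\\
\partial_a\log r&=(\partial v_a-\bar\partial\bar v_a)\circ F+\theta_a,\qquad
\theta_a=\frac{\bar\mu\,\partial_a\mu-\mu\,\partial_a\bar\mu}{1-\mu\bar\mu}.
\end{aligned}$$

Hence, as in Ref. [1],

$$\partial_a\Psi_t=(\mathscr D_{Y_a}+\mathcal C_a)^{\mathsf t}\Psi_t,\qquad
\mathcal C_a=\sum_i\Big[(\partial_a\phi)E_i+\tfrac12J_i\theta_a\Big]\big(F^{-1}(z_i)\big).\tag{6.2}$$

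The operator $\mathcal C_a$ is the Weyl and frame contact.

### 6.2 The completed response at order $m$

The first variation inserts a graviton with profile $f_a=\sigma Y_a$, together with the contact $\mathcal C_a$. Each further variation can insert a new graviton or contact. It can also vary an existing shadow profile or contact in the transported frame.

For a block $B=\{a_1<\dots<a_k\}$, these varied insertions are

$$f_B=(\partial_{a_1}+\mathcal L_{Y_{a_1}})\cdots(\partial_{a_{k-1}}+\mathcal L_{Y_{a_{k-1}}})\,f_{a_k},\tag{6.3}$$

$$\mathcal C_B=\sum_i\Big[(\partial_{a_1}\cdots\partial_{a_k}\phi)E_i+\tfrac12J_i\,\partial_{a_1}\cdots\partial_{a_{k-1}}\theta_{a_k}\Big]\big(F^{-1}(z_i)\big).\tag{6.4}$$

They depend only on the metric sources. The operators $\mathcal C_B$ commute with one another.

The completed scattering response is

$$H^{\rm phys}_{1\dots m}=\sum_{\pi}\;\sum_{\pi'\subseteq\pi}R_{|\pi'|}\Big(\prod_{B\in\pi\setminus\pi'}\mathcal C_B^{\mathsf t}\,\Psi_t\;;\;(f_B)_{B\in\pi'}\Big).\tag{6.5}$$

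Here $\pi$ runs over the set partitions of $\{1,\dots,m\}$. The blocks in $\pi'$ are carried by gravitons and are listed by increasing largest element. The term with $m$ gravitons is the raw residue $R_m(\Psi_t;f_1,\dots,f_m)$. Every term is a residue of an Einstein amplitude, and no Ward operator acts on the hard packet in this definition.

*Proof of Theorem 3.* For $m=0$, both sides equal $A(t)$. Suppose the identity holds at order $m$ for all small $t$. Differentiate a term of (6.5) in a new direction, labeled $0$, and write its hard argument as $\Psi'$. Continuity of $R_k$ and Theorem 2 give

$$\begin{aligned}
\partial_0R_k(\Psi';\dots)={}&R_{k+1}(\Psi';f_0,\dots)+R_k\big((\partial_0-\mathscr D_{Y_0}^{\mathsf t})\Psi';\dots\big)\\
&+\sum_{B\in\pi'}R_k\big(\Psi';\dots,(\partial_0+\mathcal L_{Y_0})f_B,\dots\big).
\end{aligned}\tag{6.6}$$

For any function $\varphi$ of $t$ and the direction, $(\partial_0+Y_0)(\varphi\circ F^{-1})=(\partial_0\varphi)\circ F^{-1}$. Together with (6.2), this gives

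$$(\partial_0-\mathscr D_{Y_0}^{\mathsf t})\Psi_t=\mathcal C_0^{\mathsf t}\Psi_t,\qquad
[\partial_0-\mathscr D_{Y_0}^{\mathsf t},\;\mathcal C_B^{\mathsf t}]=\mathcal C_{\{0\}\cup B}^{\mathsf t}.$$

The label $0$ therefore enters (6.6) in four ways. It forms a new graviton block, which is listed first; it forms a new contact block; it joins a contact block; or it joins a graviton block. These possibilities produce each term of (6.5) for the enlarged set exactly once. Thus

$$H^{\rm phys}_{1\dots m}=\partial_1\cdots\partial_mA,\qquad\mathcal B_{1\dots m}=0\tag{6.7}$$

for every $m$. The right side of the first equation is symmetric, so all $m!$ orders agree. ∎

At $t=0$ the identity is multilinear in the source directions. Complex polarization then allows $\mu$ and $\bar\mu$ to vary independently, which selects any assignment of soft helicities.

### 6.3 The quadratic and cubic responses

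Take $\phi=0$, $\mu=\sum_at_a\mu_a$ and $\bar\mu=\sum_at_a\bar\mu_a$, and evaluate at $t=0$. Each $\theta_a$ is odd in $t$, so the contacts with one or three labels vanish. The contact with two labels is

$$\mathcal C_{ab}=\tfrac12\sum_iJ_i\,(\bar\mu_a\mu_b-\mu_a\bar\mu_b)(z_i).$$

At second order,

$$H^{\rm phys}_{12}=R_2(\Psi;f_1,f_2)+R_1(\Psi;f_{12})+R_0(\mathcal C_{12}\Psi).\tag{6.8}$$

In the negative-first order, direction 1 varies only $\mu$ and direction 2 varies only $\bar\mu$. Then $\partial_1\bar v_2=-v_1\bar\mu_2$, and (6.3) gives $f_{12}^-=0$ and

$$f_{12}^+=-\frac1{2\pi}\Big[3\mu_1\bar\partial^2\bar\mu_2+3\,\bar\partial\mu_1\,\bar\partial\bar\mu_2+\bar\mu_2\,\bar\partial^2\mu_1\Big].$$

This is the transposed shadow-map variation of Ref. [1, Section 7.5]. The contact $\mathcal C_{12}=-\frac12\sum_iJ_i\mu_1\bar\mu_2$ is its frame term. Definition (6.5) therefore reduces at second order to the completed standard-shadow response of Xu and Chu.

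At third order, Theorem 3 reads

$$\begin{aligned}
\partial_1\partial_2\partial_3A={}&R_3(\Psi;f_1,f_2,f_3)\\
&+R_2(\Psi;f_{12},f_3)+R_2(\Psi;f_2,f_{13})+R_2(\Psi;f_1,f_{23})+R_1(\Psi;f_{123})\\
&+R_1(\mathcal C_{23}\Psi;f_1)+R_1(\mathcal C_{13}\Psi;f_2)+R_1(\mathcal C_{12}\Psi;f_3).
\end{aligned}\tag{6.9}$$

For helicities $++-$, this establishes the cubic comparison in all six orders. No condition on the singular overlaps is required.

The overlapping-source packet of Ref. [1, Section 7.6] gives an explicit example at every even order. Near one hard leg, its map is $F=z+t_-(\bar z-\bar z_*)$, with the conjugate map depending on $t_+$. The change of variables performed there gives $A=A(0)(1-t_-t_+)^{-1/2}$. For this family, the completed response with $k$ gravitons of each helicity is therefore

$$H^{\rm phys}=\frac{(2k)!}{4^k}\,A(0)\tag{6.10}$$

in each of the $(2k)!$ orders. The case $k=1$ is the value $A(0)/2$ found in Ref. [1].

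## 7. Discussion

Angular integration commutes with consecutive subleading soft limits of Einstein tree amplitudes. Two facts account for this. Each light-cone vertex cancels the collinear singularity of the next propagator. At a single close pair, the remaining pole is simple, and the fixed-angle theorem forces its coefficient to be small. The smeared residues then determine every metric derivative of the selected transport.

The result also covers packets that meet coincidences of outgoing hard particles. Theorem 1 makes the amplitude a locally bounded multiple of the phase-space measure there. This defines its extension without any supported term, and that extension obeys matching at every order. Coincidences involving incoming hard particles remain excluded, because their denominators need not obey (3.4).

The theorems concern tree amplitudes, outgoing soft gravitons, consecutive limits and standard shadows. They make no claim about relative contour prescriptions, simultaneous limits or loops. The exponent $\kappa$ is not optimized. The vacuum functional does not affect any response with hard insertions and remains undetermined, as noted in Ref. [1].

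## Appendix A. Shadow normalization and the Cauchy inverse

We treat negative helicity; the other case is conjugate. The standard shadow of the subleading soft operator $\mathcal O_-$ is

$$T(y)=\frac3\pi\int d^2x\,\frac{\mathcal O_-(x)}{(y-x)^4}.$$

Using $\bar\partial_y(y-x)^{-4}=-\frac\pi6\partial_y^3\delta^{(2)}(y-x)$ and integrating by parts gives

$$-\frac1\pi\int d^2y\;\bar\partial v\;T=\frac1{2\pi}\int d^2x\;\partial^3v\;\mathcal O_- .\tag{A.1}$$

This identifies $\sigma Y$ with the shadow source.

For fixed $z$, put

$$\mathcal T(x)=v(x)+(z-x)\partial v(x)+\tfrac12(z-x)^2\partial^2v(x).$$

Then $\partial_x\mathcal T=\frac12(z-x)^2\partial^3v$ and $\mathcal T(z)=v(z)$. Since $v$ is smooth at infinity, $\mathcal T$ tends there to a holomorphic quadratic polynomial $v_0(z)$. The Cauchy–Pompeiu formula gives

$$\int d^2x\,\frac{\partial^3v(x)}{2\pi}\,\frac{(z-x)^2}{\bar z-\bar x}=v(z)-v_0(z).\tag{A.2}$$

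This identity and its $z$ derivative turn the smeared operator $D_-$ into $\mathscr D_{(v-v_0)\partial}$. The polynomial $v_0$ generates a complex Lorentz transformation, which proves (2.8).

Conversely, given a profile $f^-$, define

$$v(z)=\int d^2x\,f^-(x)\,\frac{(z-x)^2}{\bar z-\bar x}.$$

Then $\partial^3v=2\pi f^-$. In the coordinates $z'=1/z$ and $x'=1/x$, write $f^-(x)=x'^4\tilde f(x')$. One finds

$$\frac{v(z)}{z^2}=\int d^2x'\,\tilde f(x')\,(x'-z')^2\Big[\frac1{\bar x'-\bar z'}-\frac1{\bar x'}\Big],$$

which is smooth at $z'=0$. Thus $v$ is a smooth vector field on the sphere, depending continuously on $f^-$, and $\sigma$ is onto.
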